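\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Osp}{\Omega_3^{\mathrm{spin}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{0-Concordance rigidity of fibered 2-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the 0-concordance class of a fibered 2-knot determines every irreducible summand of its fiber whose group has an infinite pro-$p$ completion. If the fiber is hyperbolic and its first homology is not too small, the class of an $n$-twist spin determines both $n$ and the classical knot, and these classes satisfy no relations. We also prove that no $n$-twist spin of a nontrivial knot, $n\geq 2$, is 0-slice or even invertible up to 0-concordance.
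\end{abstract}

\maketitle

\section{Introduction}

Two smooth oriented 2-spheres in $S^4$ are \emph{0-concordant} if they cobound an $S^2\times I$ in $S^4\times I$ on which height is a Morse function whose regular level sets are unions of spheres. Melvin \cite{M} introduced this relation and asked whether it has more than one class. The classes form a commutative monoid $\mathcal M_0$ under connected sum, and the knots representing its identity are called \emph{0-slice}.

Sunukjian \cite{S} proved that $\mathcal M_0$ is infinite. Dai and Miller \cite{DM} and Joseph \cite{J} then found submonoids isomorphic to $\mathbb N^\infty$, and Joseph also found elements with no inverse. The obstruction of Dai and Miller is the spin rational homology cobordism class of a Seifert hypersurface, provided one of these is a rational homology sphere. Joseph's is the class of the Alexander ideal. We will show that a 0-concordance preserves far more: for a fibered knot, it often preserves the fiber itself.

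Call a closed oriented irreducible 3-manifold $N$ \emph{$p$-rich} if the pro-$p$ completion of $\pi_1N$ is infinite, and \emph{rich} if it is $p$-rich for some prime $p$. This is a mild condition on homology. By Lemma \ref{rich}, an irreducible $N$ is rich unless
\begin{equation}\label{small}
H_1(N;\Z)\cong \Z/m \ \ (m\geq 1)\qquad\text{or}\qquad H_1(N;\Z)\cong \Z/2\oplus\Z/2m\ \ (m\text{ odd}).
\end{equation}
Fibers of 2-knots will always be capped off with a ball.

\begin{theorem}\label{fiber}
Let $K_0$ and $K_1$ be 0-concordant fibered 2-knots with fibers $Y_0$ and $Y_1$. Then $Y_0$ and $Y_1$ have the same rich prime summands, counted with orientation and multiplicity. If $Y_0$ is itself rich and $Y_1$ is prime, then some orientation preserving diffeomorphism $Y_0\to Y_1$ conjugates one monodromy to the other up to homotopy. In that case $K_0$ and $K_1$ have isomorphic groups.
\end{theorem}

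This leads to a classification. For an oriented knot $k\subset S^3$ and $n\geq2$, write $\tau^n(k)$ for its $n$-twist spin and $\Sigma_n(k)$ for its $n$-fold cyclic branched cover. Let $\mathcal H$ be the set of pairs $(k,n)$ for which $\Sigma_n(k)$ is hyperbolic and rich.

\begin{theorem}\label{class}
Suppose that the pairs $(k_i,n_i)$ and $(l_j,m_j)$ belong to $\mathcal H$, and that
\[
\tau^{n_1}(k_1)\#\cdots\#\tau^{n_r}(k_r)\quad\text{is 0-concordant to}\quad \tau^{m_1}(l_1)\#\cdots\#\tau^{m_s}(l_s).
\]
Then $r=s$ and, after reordering, $n_i=m_i$ and $k_i$ is isotopic to $l_i$. When $n_i=2$ the isotopy may reverse the orientation of the knot.
\end{theorem}

So the knots $\tau^n(k)$ with $(k,n)\in\mathcal H$ and $n\geq3$ freely generate a submonoid of $\mathcal M_0$, and on their connected sums 0-concordance is the same relation as isotopy. For a hyperbolic knot $k$ and odd $n\geq5$, the pair $(k,n)$ lies in $\mathcal H$ whenever $|H_1(\Sigma_n(k))|$ is not $1$ or $4$. Every hyperbolic knot with nontrivial Alexander polynomial appears in $\mathcal H$ for infinitely many $n$ (Remark \ref{examples}).

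Our third theorem needs no condition on homology.

\begin{theorem}\label{units}
If a fibered 2-knot has an inverse in $\mathcal M_0$, then its fiber is $\#_r\,S^1\times S^2$ for some $r\geq0$. In particular, for every nontrivial knot $k$ and every $n\geq2$, the knot $\tau^n(k)$ is not 0-slice, has no inverse in $\mathcal M_0$, and does not have finite order.
\end{theorem}

Cochran \cite{C} reached this conclusion about the fiber for fibered \emph{ribbon} knots. Sunukjian showed that a quasi-alternating knot with 0-slice 2-twist spin has signature zero; Theorem \ref{units} says that any knot with 0-slice 2-twist spin is trivial. Joseph asked whether 0-slice knots are ribbon, and Dai and Miller asked whether $\mathcal M_0$ has torsion. By Theorem \ref{units}, no $n$-twist spin with $n\geq2$ is a non-ribbon 0-slice knot or a nontrivial torsion element. We do not settle these questions for general 2-knots, and we have not been able to remove richness from Theorem \ref{fiber} (see Remark \ref{limit}).

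The proofs rest on one observation: a ribbon concordance changes the commutator subgroup of the knot group by adjoining a solution to a unimodular system of equations (Section 2). Solving the equations in $SO(n)$ gives an $\eta$-invariant obstruction, which proves most of Theorem \ref{units} (Section 3). Solving them in locally $p$-indicable groups retains enough information to recognize the group of the fiber (Sections 4 and 5).

\section{Basics about fibered knots and ribbon concordance}

For a 2-knot $K$, let $M_K$ be the homology $S^1\times S^3$ obtained by surgery on $K$. Write $G_K=\pi_1M_K$ for the knot group and $G_K'$ for its commutator subgroup, which is the fundamental group of the infinite cyclic cover $\wt M_K$. The two spin structures on $M_K$ lift to the same one on $\wt M_K$.

Take a map $M_K\to S^1$ representing the generator of $H^1(M_K)$ given by the orientation of $K$. A regular fiber, such as a capped off Seifert hypersurface, lifts to $\wt M_K$ and defines a class
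\[
\sigma(K)\in\Osp(BG_K').
\]
It does not depend on the choices, because any two such lifts are regular level sets of properly homotopic maps $\wt M_K\to\R$. For a connected sum we have $G'_{K\#L}=G_K'*G_L'$ and $\sigma(K\#L)=\sigma(K)+\sigma(L)$.

\subsection{Fibered knots}
If $K$ is fibered with fiber $Y$, then $G'_K=\pi_1Y$ and $\sigma(K)=[Y]$. The monodromy determines an outer automorphism of $\pi_1Y$, which is conjugation by a meridian. Call an irreducible prime summand $N$ of $Y$ \emph{invariant} if this outer automorphism preserves the conjugacy class of $\pi_1N$. A nontrivial free factor is its own normalizer, so an invariant summand inherits an outer automorphism of $\pi_1N$. We call it the \emph{monodromy of $N$}. A connected sum of fibered knots is fibered: the fibers add, and the automorphisms combine by free product.

Zeeman \cite{Z} proved that $\tau^n(k)$ is fibered with fiber $\Sigma_n(k)$, and that the monodromy is the standard generator of the group of deck transformations.

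\subsection{Ribbon concordance}
A \emph{ribbon concordance} $K\to J$ is a concordance which, starting from $K$, has critical points of index 0 and 1 only. As in all the earlier work, we begin with the following fact.

\begin{prop}[Sunukjian \cite{S}; see also \cite{DM,J}]\label{factor}
If $K_0$ and $K_1$ are 0-concordant, then there are a 2-knot $J$ and ribbon concordances $K_0\to J\leftarrow K_1$.
\end{prop}

Call a homomorphism $P\to\Pi$ \emph{unimodular} if it is the natural map to a group
\[
\Pi=(P*F)/\langle\langle\mathcal R\rangle\rangle,
\]
where $F$ is free and the exponent sum vectors of the relators $\mathcal R$ in $H_1(F)$ are linearly independent modulo every prime. Both $F$ and $\mathcal R$ may be infinite.

\begin{prop}\label{unimod}
A ribbon concordance $K\to J$ induces a homomorphism $G_K\to G_J$ taking a meridian to a meridian. Its restriction $G'_K\to G'_J$ is unimodular and takes $\sigma(K)$ to $\sigma(J)$.
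\end{prop}

\begin{proof}
Surgery on the concordance gives a homology cobordism $W$ from $M_K$ to $M_J$, which is necessarily spin. A critical point of index $i$ contributes a handle of index $i+1$ (see \cite{Go,J}). Hence $W$ is built from $M_K$ with 1- and 2-handles, and from $M_J$ with 3- and 4-handles. The second description gives $\pi_1W=G_J$, and so defines the homomorphism.

By the first description, the infinite cyclic cover $\wt W$ is obtained from $\wt M_K$, up to homotopy, by attaching 1- and 2-cells. This presents $G'_J$ as $(G'_K*F)/\langle\langle\mathcal R\rangle\rangle$, and the exponent sums are given by the boundary map of the pair $(\wt W,\wt M_K)$. That map is a square matrix $d(t)$ over $\Z[t^{\pm1}]$, with $\det d(1)=\pm1$ because $H_*(W,M_K)=0$. So $\det d(t)$ is nonzero modulo every prime $p$, and $d(t)$ is injective over $\F_p[t^{\pm1}]$.

Finally, a regular fiber of a map $W\to S^1$ lifts to a spin bordism in $\wt W$ from $\sigma(K)$ to $\sigma(J)$.
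\end{proof}

\section{Motivation: an $\eta$-invariant obstruction}

In this section we solve the equations $\mathcal R$ in a compact Lie group. Gordon \cite{Go} used the same device to show that classical knot groups inject under ribbon concordance. Spectral and Chern--Simons invariants of Seifert hypersurfaces have been studied by Ruberman \cite{R} and by Taniguchi \cite{T}, who observed that his invariants are trivial for ribbon knots.

\subsection{The invariant for 3-manifolds}
Let $Y$ be a closed Riemannian spin 3-manifold with a flat orthogonal bundle $\alpha$ of rank $n$. Put $\xi(Y,\alpha)=(h+\eta)/2$, where $h$ is the complex dimension of the kernel of the Dirac operator twisted by $\alpha$, and $\eta$ is its $\eta$-invariant. Define
\[
e(Y,\alpha)=\tfrac12\bigl(\xi(Y,\alpha)-n\,\xi(Y,1)\bigr)\in\R/\Z.
\]
Suppose that $(Y,\alpha)$ bounds a spin 4-manifold $V$ with a flat orthogonal bundle. By the Atiyah--Patodi--Singer theorem \cite{APS}, the twisted Dirac operator on $V$ has index $n\int_V\hat A-\xi(Y,\alpha)$. This index and the untwisted one are both even, since spinors in dimension four are quaternionic and the bundle is real. So $e(Y,\alpha)=0$. It follows that $e$ does not depend on the metric, and that each representation $\alpha\colon\pi\to O(n)$ defines a homomorphism $e_\alpha\colon\Osp(B\pi)\to\R/\Z$.

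For $a\in H^1(Y;\F_2)$, let $L_a$ be the associated real line bundle. Given three classes $a,b,c$, put
\[
\beta_+=L_{a+b+c}\oplus L_a\oplus L_b\oplus L_c,\qquad
\beta_-=L_{a+b}\oplus L_{b+c}\oplus L_{a+c}\oplus L_0.
\]

\begin{lemma}\label{triple}
$e(Y,\beta_+)-e(Y,\beta_-)=\frac12\langle a\cup b\cup c,[Y]\rangle$ in $\R/\Z$.
\end{lemma}

\begin{proof}
Both sides are homomorphisms on $\Osp(B\times B\times B)$, where $B=\R P^\infty$. Both vanish on the images of the three coordinate copies of $B\times B$, because $\beta_+\cong\beta_-$ when one of $a,b,c$ is zero. By the stable splitting of a product, the quotient by these images is the reduced bordism group of $B\wedge B\wedge B$. This space is 2-connected with $H_3=\Z/2$, so the quotient is $\Z/2$. It is generated by $T^3$ with the standard basis $a,b,c$, since the right side is nonzero there.

On a flat $T^3$, the eight twisted operators are the Dirac operators of the eight spin structures. All have symmetric spectrum. Exactly one has a kernel, and its dimension is 2. Thus $\xi=1$ once and $\xi=0$ seven times, and the left side is $\frac12$.
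\end{proof}

\begin{lemma}\label{nonzero}
Let $N$ be a closed spin 3-manifold which is aspherical, or whose fundamental group is finite of even order. Then $e(N,\alpha)\neq0$ for some $n$ and some $\alpha\colon\pi_1N\to SO(n)$.
\end{lemma}

\begin{proof}
We first find a finite cover $\widehat N$ with classes $a,b,c\in H^1(\widehat N;\F_2)$ whose product is nonzero. If $\pi_1N$ has even order, take the cover $\R P^3$.

If $N$ is aspherical, we claim that $\pi_1N$ contains the group $S$ of a closed orientable surface of positive genus such that $S_2=\ker(S\to H_1(S;\F_2))$ is separable in $\pi_1N$. For hyperbolic $N$ this follows from the surface subgroup theorem \cite{KM} and the separability of finitely generated subgroups \cite{Ag}. Otherwise, by geometrization, $N$ is Seifert fibered or Haken and we may take $S\cong\Z^2$. Abelian subgroups are separable in these cases \cite{Sc,Ha}.

Since $S_2$ is separable and has finite index in $S$, there is a finite index normal subgroup $H$ of $\pi_1N$ with $H\cap S\subset S_2$. Let $\widehat N$ be the cover with group $SH$. The map $SH\to S/(S\cap H)\to S/S_2$ shows that every class in $H^1(S;\F_2)$ extends over $\widehat N$. So there are $a,b\in H^1(\widehat N;\F_2)$ with $a\cup b\neq0$, and Poincar\'e duality supplies $c$.

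Now induce $\beta_\pm$ from $\pi_1\widehat N$ to $\pi_1N$. As $\beta_\pm$ have even rank and trivial determinant, the induced representations have trivial determinant. The Dirac operator of $(N,\Ind\beta_\pm)$ has the same spectrum as that of $(\widehat N,\beta_\pm)$. By Lemma \ref{triple},
\[
e(N,\Ind\beta_+)-e(N,\Ind\beta_-)=\tfrac12,
\]
so one of the two terms is nonzero.
\end{proof}

\subsection{The invariant of a 2-knot}
Define
\[
E(K)=\{\,e_\alpha(\sigma(K))\ :\ \alpha\colon G'_K\to SO(n),\ n\geq1\,\}\subset\R/\Z.
\]

\begin{prop}\label{Einv}
The set $E(K)$ is a 0-concordance invariant. If $K$ has an inverse in $\mathcal M_0$, then $E(K)=\{0\}$.
\end{prop}

\begin{proof}
Gerstenhaber and Rothaus \cite{GR} proved that $m$ equations in $m$ unknowns, with coefficients in a compact connected Lie group, have a solution in that group if their exponent sum matrix is nonsingular.

Let $K\to J$ be a ribbon concordance and let $\alpha\colon G'_K\to SO(n)$. Applying $\alpha$ to the coefficients turns the relators of Proposition \ref{unimod} into equations over $SO(n)$. Any finite number of them can be solved: choose a nonzero maximal minor of their exponent sum matrix, and set the remaining unknowns equal to 1. By compactness of a product of copies of $SO(n)$, they can all be solved at once. So $\alpha$ extends to $G'_J$. Conversely, every representation of $G'_J$ pulls back to $G'_K$. Since $\sigma(K)$ maps to $\sigma(J)$, we get $E(K)=E(J)$, and Proposition \ref{factor} gives invariance.

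Extending representations trivially over $G'_L$ shows that $E(K)\subset E(K\#L)$. The unknot has $E=\{0\}$, and the second statement follows.
\end{proof}

\begin{cor}\label{most}
If the fiber $Y$ of a fibered 2-knot $K$ has a prime summand $N$ which is aspherical, or has finite fundamental group of even order, then $K$ has no inverse in $\mathcal M_0$.
\end{cor}

\begin{proof}
Compose the retraction $\pi_1Y\to\pi_1N$ with the representation from Lemma \ref{nonzero}. This gives a nonzero element of $E(K)$.
\end{proof}

\section{Background in locally $p$-indicable groups}

Representations detect the presence of a summand, but to identify the summand we need to keep its whole group. Fix a prime $p$. A group is \emph{locally $p$-indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z/p$. This class is closed under subgroups, extensions and arbitrary direct products. By the Kurosh subgroup theorem it is also closed under free products. Consequently:
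\begin{enumerate}
\item Every group $P$ has a largest locally $p$-indicable quotient $\ol P$, and $P\mapsto\ol P$ is a functor.
\item $\ol{P*Q}=\ol P*\ol Q$.
\item The kernel $C$ of $P\to\ol P$ has $H_1(C;\F_p)=0$. Indeed, $P/C^p[C,C]$ is an extension of two locally $p$-indicable groups.
\end{enumerate}

\subsection{3-manifold groups}

\begin{lemma}\label{rich}
Let $N$ be a closed oriented irreducible 3-manifold.
\begin{enumerate}
\item[(a)] If $N$ is $p$-rich, then $N$ is aspherical and $\pi_1N$ is locally $p$-indicable. Otherwise $\ol{\pi_1N}$ is a finite $p$-group.
\item[(b)] If $H_1(N;\Z)$ is not one of the groups in \eqref{small}, then $N$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the pro-$p$ completion of $\pi_1N$, and suppose first that it is infinite. Then $\pi_1N$ is infinite, so $N$ is aspherical. A subgroup of finite index has nontrivial closure in $Q$, so it maps onto $\Z/p$. A nontrivial finitely generated subgroup of infinite index is the group of a noncompact irreducible cover of $N$. This cover has a compact core with nonempty boundary and no boundary spheres (see \cite{AFW}), so the subgroup maps onto $\Z$.

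Suppose instead that $Q$ is finite. The kernel of $\pi_1N\to Q$ is finitely generated and has no $\Z/p$ quotient, so it dies in $\ol{\pi_1N}$. Hence $\ol{\pi_1N}=Q$, which proves (a).

In the finite case, the cover of $N$ with deck group $Q$ is an $\F_p$-homology sphere. A $p$-group acting freely on such a manifold has periodic cohomology, so it is cyclic or generalized quaternion \cite[VI.9]{Br}. The abelianization of $Q$ is the pro-$p$ completion of $H_1(N)$, which is therefore finite cyclic or $\Z/2\oplus\Z/2$. If this holds for all $p$, then $H_1(N)$ appears in \eqref{small}.
\end{proof}

\subsection{Unimodular extensions}
The next proposition adapts Howie's tower argument \cite{Ho}. Its ingredients, namely solvability of equations over locally $p$-indicable groups and vanishing of $H_2$ in covers with such deck groups, are due to Gersten \cite{Ge}, Krsti\'c \cite{Kr} and Howie--Schneebeli \cite{HS}, following Adams \cite{Ad}. We give a full proof of the form we need. Put $R=\Z/p^2$, a choice which ensures that $1\neq-1$.

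\begin{prop}\label{tower}
Let $P\to\Pi$ be unimodular. Then $\ol P\to\ol\Pi$ is injective. Moreover, for every subgroup $A\subset\ol\Pi$, the inclusions of the stabilizers $A_x$ induce an isomorphism
\[
\bigoplus_x H_3(A_x;R)\ \cong\ H_3(A;R),
\]
where $x$ runs over representatives of the orbits of $A$ on $\ol\Pi/\ol P$. In particular $H_3(\ol P;R)\cong H_3(\ol\Pi;R)$.
\end{prop}

\begin{proof}
Replacing $P$ by $\ol P$ in the presentation of $\Pi$ changes neither $\ol\Pi$ nor the exponent sums. So assume that $P=\ol P$. Let $B$ be a simplicial $K(P,1)$. Attach 1- and 2-cells according to the presentation, and triangulate, to get a complex $W\supset B$ with $\pi_1W=\Pi$ and $H_2(W,B;\F_p)=0$. Fix a base vertex in $B$.

\smallskip
\emph{Step 1: towers.} A \emph{tower} is a map $q\colon Z\to W$ which is a finite composite of inclusions of connected subcomplexes and connected regular $\Z/p$-covers. An edge path in $W$ has at most one lift to $Z$ starting at a given vertex. With $Z_B=q^{-1}(B)$, we have
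\begin{equation}\label{H2}
H_2(Z,Z_B;\F_p)=0.
\end{equation}
This property passes to subcomplexes because there are no relative 3-cells. It passes to $\Z/p$-covers because the module $\F_p[\Z/p]$ has a finite filtration with quotients $\F_p$.

Let $f\colon D\to W$ be a simplicial map from a finite connected complex. A \emph{lift} of $f$ is a factorization $f=qf'$ through a tower. It is \emph{maximal} if $f'$ is onto and every homomorphism $\pi_1Z\to\Z/p$ vanishing on $f'_*\pi_1D$ is trivial. Maximal lifts exist. Start with the image of $f$. If the current lift is not maximal, lift it to a connected $\Z/p$-cover and take the image again. The new image has more simplices than the old one, since otherwise the cover would have a section. It never has more simplices than $D$, so the process stops.

\smallskip
\emph{Step 2: a normal subgroup.} A \emph{witness} for $g\in\Pi$ consists of a finite simply connected complex $D$, a simplicial map $f\colon D\to W$, and vertices $u,v$ of $D$ over the base vertex. We require that paths from $u$ to $v$ represent $g$, and that $f'(u)=f'(v)$ for every lift $f'$. Lifts restrict to lifts, so any finite simply connected enlargement of a witness is again a witness. By attaching a disk, we may therefore arrange that some path from $u$ to $v$ maps to any prescribed edge loop representing $g$.

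Let $\Lambda$ be the set of elements that have a witness. Exchanging $u$ and $v$ inverts $g$, and wedging two witnesses end to end gives a witness for the product. Attaching arcs at $u$ and $v$ that map to the same edge loop gives a witness for a conjugate, by uniqueness of path lifting. So $\Lambda$ is a normal subgroup.

\smallskip
\emph{Step 3: $\Pi/\Lambda$ is locally $p$-indicable.} Suppose that $h_1,\dots,h_m\in\Pi$ generate a subgroup of $\Pi/\Lambda$ with no $\Z/p$ quotient. Then there are words $r_1,\dots,r_m$ in $m$ letters such that $r_j(h)\in\Lambda$ and the exponent sum vectors of the $r_j$ span $\F_p^m$. Represent $h_i$ by an edge loop $\gamma_i$. Form a complex $D$ by wedging together, at a vertex $u$, arcs $a_i$ mapping to the $\gamma_i$ and witnesses for the $r_j(h)$. We arrange that the $j$-th witness contains a path $b_j$, from $u$ to its other marked vertex, which maps to $r_j(\gamma)$.

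We claim that the $a_i$ map to closed loops under every lift. We argue by induction up the tower. They are closed in $W$, and passing to a subcomplex changes nothing. Suppose that they are closed in $Z$, and that the next stage is the cover defined by $\chi\colon\pi_1Z\to\Z/p$. By uniqueness of path lifting, the image of $b_j$ in $Z$ is the word $r_j$ in the loops $a_i$. This loop lifts to a closed loop in the cover, by the definition of a witness. So $\chi(r_j(a))=0$ for all $j$, whence $\chi(a_i)=0$ for all $i$. This proves the claim. Thus $D$ provides a witness for each $h_i$, and the $h_i$ are trivial in $\Pi/\Lambda$.

\smallskip
\emph{Step 4: $P$ injects into $\Pi/\Lambda$.} Represent $g\in P$ by an edge loop $\gamma$ in $B$, and suppose that $g$ maps into $\Lambda$. Take a witness $D$ containing a path from $u$ to $v$ that maps to $\gamma$, and take a maximal lift $D\to Z$. As $D$ is simply connected, $H_1(Z;\F_p)=0$. By \eqref{H2}, also $H_1(Z_B;\F_p)=0$. The path maps to a closed loop in some component of $Z_B$. The group of that component is finitely generated and has no $\Z/p$ quotient, so its image in $P$ is trivial. Hence $g=1$. Together with Step 3, this shows that $P\to\ol\Pi$ is injective.

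\smallskip
\emph{Step 5: an acyclic cover.} Let $\ol W$ be the regular cover of $W$ with group $\ol\Pi$, and let $\ol B$ be the preimage of $B$. We show that $H_2(\ol W,\ol B;\F_p)=0$. A relative 2-cycle $z$ is supported on a finite connected subcomplex $D\subset\ol W$. Take a maximal lift $f'\colon D\to Z$ of the projection $D\to W$. The image of $\pi_1Z$ in $\ol\Pi$ is finitely generated, and that of $\pi_1D$ is trivial. If the former were nontrivial it would map onto $\Z/p$, contradicting maximality. So $Z\to W$ lifts to $\ol W$, and we can choose this lift so that its composite with $f'$ is the inclusion of $D$. Then $f'$ is injective, and \eqref{H2} gives $z=0$.

By Step 4, $\ol B$ is a disjoint union of contractible complexes indexed by $\ol\Pi/P$. By property (3) above, $H_1(\ol W;\F_p)=0$. It follows that $\ol W$ is $\F_p$-acyclic, and hence $R$-acyclic. For any $A\subset\ol\Pi$ we therefore have
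\[
H_3(A;R)=H_3(\ol W/A;R)\cong H_3(\ol B/A;R)=\bigoplus_xH_3(A_x;R).
\]
The middle isomorphism holds because there are no relative cells of dimension greater than 2.
\end{proof}

For finite groups, the following consequence is a version of an argument of Serre (see \cite{Hu}). Ivanov \cite{Iv} has recently made a related use of acyclic covers for 3-manifold groups.

\begin{cor}\label{fix}
Let $P\to\Pi$ be unimodular. Suppose that $A\subset\ol\Pi$ is a nontrivial finite group, or is isomorphic to the group of a closed orientable aspherical 3-manifold. Then $A$ fixes exactly one point of $\ol\Pi/\ol P$.
\end{cor}

\begin{proof}
In the 3-manifold case, a subgroup of $A$ has $H_3(\,\cdot\,;R)=R$ if its index is finite, and $H_3(\,\cdot\,;R)=0$ otherwise. By Proposition \ref{tower}, every finite index subgroup of $A$ has exactly one finite orbit. Let $O$ be the finite orbit of $A$. The kernel of the action on $O$ has finite index and fixes each point of $O$, so $O$ is a single point.

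A finite subgroup $A$ of $\ol\Pi$ is a $p$-group, so it has a central subgroup $C$ of order $p$. Since $H_3(C;R)=\Z/p$, Proposition \ref{tower} shows that $C$ has exactly one fixed point. This point is then fixed by $A$.
\end{proof}

\section{Proofs of Theorems 1, 2 and 3}

We prove Theorem \ref{fiber} in a form that also keeps track of the monodromy when the fibers are reducible.

\begin{theorem}\label{precise}
Let $K_0$ and $K_1$ be 0-concordant fibered 2-knots with fibers $Y_0$ and $Y_1$. There is a bijection $N\mapsto N'$ from the rich prime summands of $Y_0$ to those of $Y_1$, together with orientation preserving diffeomorphisms $N\to N'$. If $N$ is invariant, then so is $N'$, and the diffeomorphism conjugates the monodromy of $N$ to that of $N'$.
\end{theorem}

\begin{proof}
It is enough to fix $p$ and prove the statement for the $p$-rich summands. The general case follows by choosing a suitable prime for each isomorphism type of fundamental group.

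Let $P_i=\pi_1Y_i$. Take $J$ as in Proposition \ref{factor}, and put $\Pi=G'_J$. By Propositions \ref{unimod} and \ref{tower}, we may regard $\ol P_0$ and $\ol P_1$ as subgroups of $\ol\Pi$. By Lemma \ref{rich}, $\ol P_i$ is a free product of three kinds of groups: the groups of the $p$-rich summands of $Y_i$, which we call the \emph{rich factors}; finite $p$-groups; and copies of $\Z$.

\smallskip
\emph{Matching the factors.} Let $A$ be a rich factor of $\ol P_0$. The trivial coset is the only point of $\ol\Pi/\ol P_0$ fixed by $A$, by Corollary \ref{fix}. Thus an inclusion $A\subset xA^*x^{-1}$, with $x\in\ol\Pi$ and $A^*$ a rich factor of $\ol P_0$, forces $x\in\ol P_0$. Working in the free product $\ol P_0$, we conclude that
\begin{equation}\label{maln}
A\subset xA^*x^{-1}\quad\Longrightarrow\quad A^*=A\ \text{ and }\ x\in A.
\end{equation}
The same holds for $\ol P_1$. So each rich factor is its own normalizer in $\ol\Pi$, and distinct rich factors of $\ol P_i$ are not conjugate in $\ol\Pi$.

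Corollary \ref{fix} also shows that $A$ is conjugate into $\ol P_1$. Since $A$ is infinite, noncyclic and freely indecomposable, the Kurosh theorem gives $A\subset gA'g^{-1}$ for some rich factor $A'$ of $\ol P_1$ and some $g\in\ol\Pi$. By symmetry, $A'\subset hA^*h^{-1}$ for a rich factor $A^*$ of $\ol P_0$. Now \eqref{maln} gives $A^*=A$ and $gh\in A$, so both inclusions are equalities. We obtain a bijection $A\mapsto A'$ between the rich factors, with isomorphisms
\[
c\colon A\to A',\qquad c(a)=g^{-1}ag.
\]
Every isomorphism between the groups of closed orientable aspherical 3-manifolds is induced by a diffeomorphism, by geometrization and the rigidity theorems of Waldhausen, Scott and Mostow (see \cite[Chapter 2]{AFW}). So $c$ is induced by a diffeomorphism $N\to N'$ of the corresponding summands.

\smallskip
\emph{Orientations.} By Propositions \ref{unimod} and \ref{tower}, the composite isomorphism
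\[
\Phi\colon H_3(\ol P_0;R)\cong H_3(\ol\Pi;R)\cong H_3(\ol P_1;R)
\]
takes $[Y_0]$ to $[Y_1]$. The source and target split as direct sums over the free factors, and the component of $[Y_0]$ in $H_3(A;R)$ is $[N]$. Inner automorphisms of $\ol\Pi$ act trivially on homology, so $\Phi$ restricts to $c_*$ on $H_3(A;R)$.

By Corollary \ref{fix}, each finite factor of $\ol P_0$ is conjugate into $\ol P_1$, and therefore into a finite factor of $\ol P_1$. So the finite factors contribute nothing to the $A'$-component of $\Phi[Y_0]$. The other rich factors and the copies of $\Z$ contribute nothing either. Hence $c_*[N]=[N']$ in $H_3(A';R)=R$. As $1\neq-1$ in $R$, the diffeomorphism preserves orientation.

\smallskip
\emph{Monodromies.} Conjugation by a meridian of $J$ defines an outer automorphism $\Theta$ of $\ol\Pi$. By Proposition \ref{unimod}, for each $i$ some representative of $\Theta$ preserves $\ol P_i$ and acts on it by the monodromy of $K_i$. The monodromy permutes the conjugacy classes of the rich factors, and these classes remain distinct in $\ol\Pi$. So $N$ is invariant exactly when $\Theta$ preserves the conjugacy class of $A$ in $\ol\Pi$. The same holds for $N'$ and $A'$, and the two conjugacy classes coincide.

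Suppose that $N$ is invariant. As $A$ is its own normalizer, all representatives $\theta$ of $\Theta$ that preserve $A$ induce the same outer automorphism of $A$, namely the monodromy of $N$. Conjugating $\theta$ by the inner automorphism $y\mapsto g^{-1}yg$ gives a representative of $\Theta$ which preserves $A'$ and restricts there to $c\,\theta\, c^{-1}$. So $c\,\theta\, c^{-1}$ represents the monodromy of $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
The first statement is part of Theorem \ref{precise}. If $Y_0$ is rich and $Y_1$ is prime, then $N=Y_0$ and $N'=Y_1$. Diffeomorphisms of an aspherical manifold that induce the same outer automorphism are homotopic. Finally, $G_{K_i}=\pi_1Y_i\rtimes\Z$ is determined by this outer automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The prime summands of the two fibers are the $\Sigma_{n_i}(k_i)$ and the $\Sigma_{m_j}(l_j)$. They are all rich and invariant. Theorem \ref{precise} gives $r=s$ and matches them in pairs. Consider one pair, $\Sigma_n(k)$ and $\Sigma_m(l)$, with standard deck transformations $\phi$ and $\psi$. We have an orientation preserving diffeomorphism $f$ between them such that $f\phi f^{-1}$ is homotopic to $\psi$.

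A smooth action of a finite group on a closed hyperbolic 3-manifold preserves some hyperbolic metric \cite{DL}. So we may assume that $\phi$ and $\psi$ are isometries. By Mostow rigidity we may homotope $f$ to an isometry. Homotopic isometries are equal, so $f\phi f^{-1}=\psi$. In particular $n=m$, and $f$ descends to an orientation preserving homeomorphism $(S^3,k)\to(S^3,l)$. Hence $k$ and $l$ are isotopic as unoriented knots.

For $n\geq3$, the orientation of $k$ is determined by the direction in which $\phi$ rotates through $2\pi/n$ about its fixed circle. So in this case the orientations agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
Suppose that $K$ has fiber $Y$ and that $K\#L$ is 0-slice. By Corollary \ref{most} and geometrization, every prime summand of $Y$ is $S^1\times S^2$ or a spherical manifold whose group has odd order. Such a spherical manifold is a lens space.

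Suppose that a lens space other than $S^3$ occurs, and let $p$ divide the order of its group. Then $\ol{G'_{K\#L}}=\ol{\pi_1Y}*\ol{G'_L}$ contains an element of order $p$. Propositions \ref{factor} and \ref{unimod} give unimodular maps to a single group $\Pi$ from $G'_{K\#L}$ and from the trivial group. Applied to the first map, Proposition \ref{tower} shows that $\ol\Pi$ has a subgroup of order $p$. Applied to the second, Corollary \ref{fix} shows that this subgroup fixes a point of $\ol\Pi$ under left multiplication, which is impossible. So $Y\cong\#_r\,S^1\times S^2$.

If $k$ is nontrivial and $n\geq2$, then $\Sigma_n(k)$ contains no nonseparating sphere \cite{Pl}, and it is not $S^3$ by the solution of the Smith conjecture. So $\tau^n(k)$ has no inverse. In particular it is not 0-slice and does not have finite order.
\end{proof}

\begin{remark}\label{examples}
Let $k$ be a hyperbolic knot. Then $\Sigma_n(k)$ is hyperbolic for all $n\geq3$, except for the figure eight knot with $n=3$ \cite{BP}. For odd $n$, Plans' theorem \cite{Pla} says that $H_1(\Sigma_n(k))$ is the direct sum of two isomorphic groups. So it appears in \eqref{small} only if its order is 1 or 4.

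If $\Delta_k$ vanishes at a root of unity, then $H_1(\Sigma_n(k))$ is infinite for infinitely many $n$. If $\Delta_k\neq1$ has no such root, then the order of $H_1(\Sigma_n(k))$ tends to infinity \cite{GS}. In both cases $(k,n)\in\mathcal H$ for infinitely many $n$.

For a family that the earlier obstructions cannot see, take the infinitely many hyperbolic knots $k$ with Alexander module $\Z[t^{\pm1}]/(t^2-t+1)$, which exist by \cite{SW}. The 2-knots $\tau^6(k)$ have the same module, so their Alexander ideals are principal and the invariant of \cite{J} is trivial on them. Since $H_1(\wt M;\mathbb Q)\neq0$, they have no rational homology sphere as a Seifert hypersurface, so the Floer theoretic theorem of \cite{S} and the theorem of \cite{DM} do not apply. But $H_1(\Sigma_6(k))=\Z^2$, so Theorem \ref{class} shows that they freely generate a submonoid of $\mathcal M_0$.
\end{remark}

\begin{remark}\label{limit}
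One would like Theorem \ref{fiber} to hold for every aspherical summand, including homology spheres. Our proof does not give this, because the group of a homology sphere dies in $\ol\Pi$ for every $p$. To work with $\Pi$ itself, one would want the vanishing in Step 5 of Proposition \ref{tower} for the universal cover. For ribbon concordances from the unknot, that is the asphericity of ribbon disk complements, an open case of Whitehead's question (see \cite{Iv}).

Once the knot group is known to be preserved, the problem of recovering a classical knot from the group of its twist spin becomes relevant. For work on that problem, including non-hyperbolic cases, see \cite{FI,Hi}.
\end{remark}

\end{document}
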